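\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\id}{\mathsf{Id}}
\newcommand{\dup}{\mathsf{Split}}
\newcommand{\sink}{\mathsf{Sink}}
\newcommand{\sw}{\mathsf{Sw}}
\newcommand{\fb}{\mathsf{fb}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\Out}{\mathsf{O}}
\newcommand{\dg}{\mathsf{D}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\comp}{\;;\;}
\newcommand{\pp}{\mathbin{\|}}
\newcommand{\Par}{\mathbin{|||}}
\newcommand{\Ser}{\mathbin{;;}}
\newcommand{\hint}[1]{\quad\{\mbox{#1}\}}

\title{A Short Proof of Determinacy of\\ Hierarchical Block Diagram Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Preoteasa, Dragomir and Tripakis gave a nondeterministic algorithm that turns a
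block diagram into a term built with serial, parallel and feedback composition.
They proved that all its results agree up to the order of inputs and outputs,
deferring the central step to a large Isabelle development.

We give a short and complete proof of this theorem from the sixteen axioms of
their algebra. The proof studies one operation, which closes a single named
wire. Each of the four feedback axioms yields one law about this operation, and
the laws show that every run of the algorithm closes the same wires of the same
diagram. No graph semantics, normal form or coherence theorem is needed.
\end{abstract}

\section{Introduction}

To verify a hierarchical block diagram (HBD), such as a Simulink model, one
first has to write it as a term. This involves choices, since a drawing does not
say which of its blocks should be composed first. The meaning of the term should
not depend on these choices.

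Preoteasa, Dragomir and Tripakis~\cite{PDT} made this requirement precise. They
defined an algebra of diagrams by sixteen axioms, and a translation algorithm
that may compose blocks in any order. Their main result, the \emph{determinacy
theorem}, states that on blocks $A_1,\ldots,A_n$ every run terminates with a
result equivalent to
\[
\FB(A_1\Par\cdots\Par A_n),
\]
the diagram obtained by placing all blocks side by side and then connecting all
equally named ports. Their argument rests on the identity
\begin{equation}\label{eq:key}
\FB(A\Par B)=\FB(\FB(A)\Ser\FB(B)),
\end{equation}
where $\Ser$ is serial composition by name. This identity holds the difficulty,
and for its proof the reader is referred to the Isabelle formalization.

This paper contributes the following:
\begin{enumerate}
\item We show by a short calculation that the rewiring diagrams of~\cite{PDT},
which are defined by copying and discarding, behave like permutations
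(Lemma~\ref{lem:shuffle}).
\item We express named feedback and named serial composition by closing one wire
at a time (Lemmas~\ref{lem:close} and~\ref{lem:serial}).
\item We deduce the determinacy theorem, with its original hypotheses and for
every model of the axioms (Theorem~\ref{thm:main}). Identity~\eqref{eq:key} is
not needed for this, and follows as a corollary.
\end{enumerate}
We take the definitions and axioms from~\cite{PDT} and restate them below. We
use no result of that paper or of any other.

\section{Related Work}

The closest work is~\cite{PDT}, which contains the only proof of the theorem
known to us. Its formalization has 14797 lines and 864 lemmas. These figures
also cover a concrete model, a program logic and a second algorithm, so they
overstate the cost of determinacy alone. We have not examined the Isabelle
scripts, and we expect our elementary lemmas to have counterparts there.

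The algebra descends from the flownomials of C\u{a}z\u{a}nescu and
\c{S}tef\u{a}nescu~\cite{CS90,Ste00}, and its feedback is a trace in the sense
of~\cite{JSV}; see~\cite{Has} for axioms close to those used here. Such
algebras have completeness theorems, by which terms with isomorphic graphs are
equal~\cite{Ste00,BMS,Kaye}. This suggests a second route to determinacy. One
would derive the laws of multi-wire feedback, identify the rewiring diagrams
with permutations, compute the graph of every result, and apply completeness,
itself proved by a normal form argument. Of these four tasks we keep only the
second.

The ideas behind our laws are established ones. Matt et al.~\cite{MMPRT} define
\emph{composition-order invariance} for systems with named interfaces:
connections commute with each other and with an associative and commutative
parallel composition. Lemmas~\ref{lem:par} and~\ref{lem:close} verify these
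conditions in the present algebra. Recovering serial composition from parallel
composition and feedback is familiar from flowchart schemes~\cite{CS90note} and
wheeled PROPs~\cite{MMS}, and the inductive step of Lemma~\ref{lem:serial} is a
form of the usual ``yanking'' calculation for traces. Named and ordered ports
are compared in~\cite{GL,BK}. The pairing operation of
Section~\ref{sec:consequences} comes from the description of products by
comonoids~\cite{Fox}, and Lemma~\ref{lem:shuffle} includes a case of Mac Lane's
coherence theorem~\cite{ML}. What we add is a direct derivation that leads from
the axioms to determinacy without the general theories.

\section{Preliminaries}

We write $\epsilon$ for the empty list, $xy$ for concatenation, and $|x|$ for
length. Deleting from $x$ all elements that occur in $y$ gives $x\ominus y$, and
$x\oplus y$ stands for $x(y\ominus x)$. A list is \emph{distinct} if it has no
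repetitions.

\section{Overview of the Proof}

Consider three blocks in a ring: $P$ reads $e,c$ and writes $a$; $Q$ reads $a$
and writes $b$; $R$ reads $b$ and writes $c,f$. In their parallel composition
$N$, each of $a,b,c$ names both an input and an output. Let $N/a$ be the result
of feeding output $a$ back to input $a$.

One run of the algorithm composes $P$ with $Q$, and the result with $R$. Another
composes $R$ with $P$, and the result with $Q$. We will see that, up to the
order of ports, the two runs compute
\[
((N/a)/b)/c\qquad\mbox{and}\qquad((N/c)/a)/b.
\]
The axiom that exchanges two feedbacks makes these equivalent.

Two devices keep the general argument short. First, we describe a diagram by its
\emph{views}, one for each order of its ports. Every equation can then be
checked in the order that suits it. Second, we never close more than one wire in
a step, so each feedback axiom is applied exactly in the form in which it is
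given.

\section{The Algebra of Block Diagrams}

\subsection{Operations and Axioms}

Fix a set of types. In this section $a,b$ are types and $r,s,t$ are lists of
types. Every \emph{diagram} $F:s\to t$ has a list $s$ of input types and a list
$t$ of output types. There are constants
\[
\id(t):t\to t,\qquad \dup(t):t\to tt,\qquad \sink(t):t\to\epsilon,\qquad
\sw(s,t):st\to ts,
\]
and three operations:
\begin{itemize}
\item \emph{serial composition} $F\comp G:r\to t$, for $F:r\to s$ and $G:s\to t$;
\item \emph{parallel composition} $F\pp G:st\to s't'$, for $F:s\to s'$ and
$G:t\to t'$;
\item \emph{feedback} $\fb(F):s\to t$, for $F:as\to at$.
\end{itemize}
Here $\sw$ and $\fb$ abbreviate the $\mathsf{Switch}$ and $\mathsf{feedback}$
of~\cite{PDT}. The operator $\|$ has precedence over the semicolon, and $\fb^k$
is $\fb$ applied $k$ times. The axioms, numbered as in~\cite{PDT}, are all
well-typed instances of the following equations.
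\[
\begin{array}{ll}
\mbox{(A1)} & \id(s)\comp F=F\comp\id(t)=F\\
\mbox{(A2)} & F\comp(G\comp H)=(F\comp G)\comp H\\
\mbox{(A3)} & \id(\epsilon)\pp F=F\pp\id(\epsilon)=F\\
\mbox{(A4)} & F\pp(G\pp H)=(F\pp G)\pp H\\
\mbox{(A5)} & F\pp G\comp F'\pp G'=(F\comp F')\pp(G\comp G')\\[1ex]
\mbox{(A6)} & \dup(t)\comp\sink(t)\pp\id(t)=\id(t)\\
\mbox{(A7)} & \dup(t)\comp\sw(t,t)=\dup(t)\\
\mbox{(A8)} & \dup(t)\comp\id(t)\pp\dup(t)=\dup(t)\comp\dup(t)\pp\id(t)\\
\mbox{(A9)} & \sw(r,st)=\sw(r,s)\pp\id(t)\comp\id(s)\pp\sw(r,t)\\
\mbox{(A10)} & \sink(st)=\sink(s)\pp\sink(t)\\
\mbox{(A11)} & \dup(st)=\dup(s)\pp\dup(t)\comp\id(s)\pp\sw(s,t)\pp\id(t)\\
\mbox{(A12)} & \sw(s,t)\comp G\pp F\comp\sw(t',s')=F\pp G
   \qquad(F:s\to s',\ G:t\to t')\\[1ex]
\mbox{(A13)} & \fb(\sw(a,a))=\id(a)\\
\mbox{(A14)} & \fb(F\pp G)=\fb(F)\pp G\\
\mbox{(A15)} & \fb(\id(a)\pp G\comp F\comp\id(a)\pp H)=G\comp\fb(F)\comp H\\
\mbox{(A16)} & \fb^2(\sw(b,a)\pp\id(s)\comp F\comp\sw(a,b)\pp\id(t))=\fb^2(F)
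\end{array}
\]
From now on we work in an arbitrary model of these axioms, and we apply
(A1)--(A5) without mention.

\subsection{Consequences of the Axioms}\label{sec:consequences}

\begin{lemma}\label{lem:basic}
For $F:s\to s'$ and $G:t\to t'$:
\begin{enumerate}
\item $\id(s)\pp\id(t)=\id(st)$.
\item $\sw(s,t)\comp\sw(t,s)=\id(st)$ \ and \
$\sw(s,t)\comp G\pp F=F\pp G\comp\sw(s',t')$.
\item $\sw(t,\epsilon)=\sw(\epsilon,t)=\id(t)$ \ and \
$\sink(\epsilon)=\id(\epsilon)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By (A11), $\id(s)\pp\id(t)\comp\dup(st)=\dup(st)$. Append
$\sink(st)\pp\id(st)$ to both sides and use (A6).

2. The first equation is (A12) for identities. For the second, append
$\sw(s',t')$ to both sides of (A12).

3. If $K\comp K=K$ and $L\comp K=\id$, then $K=L\comp K\comp K=L\comp K=\id$,
and hence $L=\id$. This applies to $K=\sw(t,\epsilon)$ and $L=\sw(\epsilon,t)$,
by (A9) and part~2. It also applies to $K=\sink(\epsilon)$ and
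$L=\dup(\epsilon)$, by (A6) and because $K\comp K=K\pp K=K$ by (A10).
\end{proof}

Part~1 will also be used without mention. The \emph{pairing} of two diagrams
with input $t$ is
\[
\langle F,G\rangle=\dup(t)\comp F\pp G.
\]

\begin{lemma}\label{lem:pair}
Whenever the terms are well typed:
\begin{enumerate}
\item $\langle F,G\rangle\comp F'\pp G'=\langle F\comp F',\,G\comp G'\rangle$
\ and \ $\langle F,\langle G,H\rangle\rangle=\langle\langle F,G\rangle,H\rangle$.
\item $\langle F,G\rangle\comp\sw(r,s)=\langle G,F\rangle$, where $F$ has output
$r$ and $G$ has output $s$.
\item $\langle\sink(t),F\rangle=F=\langle F,\sink(t)\rangle$.
\item $\langle F\pp G,\,\sink(s)\pp H\rangle=F\pp\langle G,H\rangle$, where $F$
has input $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~1 follows from (A5) and (A8), and part~2 from Lemma~\ref{lem:basic}.2 and
(A7). In part~3, the left equation follows from (A6), and the right one then
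from part~2 and Lemma~\ref{lem:basic}.3. For part~4, let $t$ be the input of
$G$. Lemma~\ref{lem:basic} gives $\sw(s,t)\comp G\pp\sink(s)=\sink(s)\pp G$. So
by (A11) the left side equals
\[
\dup(s)\pp\dup(t)\comp F\pp\sink(s)\pp G\pp H
=\langle F,\sink(s)\rangle\pp\langle G,H\rangle=F\pp\langle G,H\rangle.\qedhere
\]
\end{proof}

\section{The Translation Algorithm and its Determinacy}

Fix a set of variables, each with a type. From here on $u,v$ are variables and
$i,o,p,q,r,s,w,x,y,z$ are lists of variables. Where types are expected, a list
of variables stands for the list of their types.

\subsection{General Switch Diagrams}

The \emph{general switch} $[x\leadsto y]:x\to y$ builds its outputs one by one,
using diagrams $\pi(x,u):x\to u$ that select the input named $u$:
\[
\begin{array}{l@{\qquad\qquad}l}
\pi(\epsilon,u)=\fb(\dup(u)) & [x\leadsto\epsilon]=\sink(x)\\
\pi(ux,u)=\id(u)\pp\sink(x) &
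   [x\leadsto uy]=\langle\pi(x,u),[x\leadsto y]\rangle\\
\pi(vx,u)=\sink(v)\pp\pi(x,u)\quad(v\neq u). &
\end{array}
\]

We say that $\id(p)\pp\sw(q,r)\pp\id(s)$ takes the list $pqrs$ to the list
$prqs$. A \emph{shuffle from $x$ to $y$} is a serial composition of such
diagrams that take $x$ to $y$ step by step. The empty composition $\id(x)$ is
allowed.

\begin{lemma}\label{lem:shuffle}
If $x$ is distinct, then every shuffle from $x$ to $y$ equals $[x\leadsto y]$.
Consequently, if $xx'$ is distinct, $y$ and $z$ are permutations of $x$, and
$y'$ is a permutation of $x'$, then
\[
\begin{array}{l@{\qquad\qquad}l}
\id(x)=[x\leadsto x], & [x\leadsto y]\comp[y\leadsto z]=[x\leadsto z],\\[.5ex]
\sw(x,x')=[xx'\leadsto x'x], &
   [x\leadsto y]\pp[x'\leadsto y']=[xx'\leadsto yy'].
\end{array}
\]
\end{lemma}
\begin{proof}
We begin with the empty shuffle. If $u$ does not occur in $y$, then
$[ux\leadsto y]=\sink(u)\pp[x\leadsto y]$. This follows by induction on $y$,
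using (A10) for the base and Lemma~\ref{lem:pair}.4 for the step. So for
distinct $ux$, parts~4 and~3 of Lemma~\ref{lem:pair} give
\[
[ux\leadsto ux]=\langle\id(u)\pp\sink(x),\,\sink(u)\pp[x\leadsto x]\rangle
=\id(u)\pp[x\leadsto x].
\]
As $[\epsilon\leadsto\epsilon]=\sink(\epsilon)=\id(\epsilon)$, induction yields
$[x\leadsto x]=\id(x)$.

Next we append one step. Pairing is associative with unit $\sink(x)$, so
$[x\leadsto pqrs]$ is the pairing of the four diagrams $[x\leadsto p]$,
$[x\leadsto q]$, $[x\leadsto r]$, $[x\leadsto s]$. By parts~1 and~2 of
Lemma~\ref{lem:pair},
\[
[x\leadsto pqrs]\comp\id(p)\pp\sw(q,r)\pp\id(s)=[x\leadsto prqs].
\]
The first claim follows by induction on the number of steps.

Every permutation is a product of adjacent transpositions, so a general switch
between permutations of a distinct list equals a shuffle. The left side of each
of the four equations is therefore a shuffle between the lists shown on its
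right side. For the last equation, write $F\pp G$ as
$F\pp\id(x')\comp\id(y)\pp G$ and distribute the identities over the steps.
\end{proof}

\subsection{Named Diagrams and their Views}

\begin{definition}
An \emph{io-diagram} $A=(\In(A),\Out(A),\dg(A))$ consists of two distinct lists
of variables, its inputs and outputs, and a diagram
$\dg(A):\In(A)\to\Out(A)$. For permutations $x$ of $\In(A)$ and $y$ of
$\Out(A)$, the \emph{view} of $A$ at $(x,y)$ is
\[
A(x,y)=[x\leadsto\In(A)]\comp\dg(A)\comp[\Out(A)\leadsto y].
\]
We call $A$ and $B$ \emph{io-equivalent}, written $A\sim B$, if they have the
same set of inputs, the same set of outputs, and $\dg(A)=B(\In(A),\Out(A))$.
\end{definition}

This is the equivalence of~\cite{PDT}. By Lemma~\ref{lem:shuffle},
$A(\In(A),\Out(A))=\dg(A)$, and any view determines all others:
\begin{equation}\label{eq:view}
A(x',y')=[x'\leadsto x]\comp A(x,y)\comp[y\leadsto y'].
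\end{equation}
Thus $A\sim B$ holds exactly when $A$ and $B$ agree in one view, or
equivalently in all views. In particular, $\sim$ is an equivalence relation.

\subsection{The Algorithm}

Let $\V(A,B)$ be the list of those outputs of $A$ that are inputs of $B$, in the
order of $\Out(A)$.

\begin{definition}
\emph{Named parallel composition}, \emph{named serial composition} and
\emph{named feedback} are given by:
\begin{itemize}
\item $A\Par B=\big(i,\ \Out(A)\Out(B),\
[i\leadsto\In(A)\In(B)]\comp\dg(A)\pp\dg(B)\big)$, where
$i=\In(A)\oplus\In(B)$.
\item $A\Ser B=(i,\ y\,\Out(B),\ F)$, where $x=\In(B)\ominus\V(A,B)$,
$y=\Out(A)\ominus\V(A,B)$, $i=\In(A)\oplus x$, and
\[
F=[i\leadsto\In(A)\,x]\comp\dg(A)\pp[x\leadsto x]\comp
[\Out(A)\,x\leadsto y\,\In(B)]\comp[y\leadsto y]\pp\dg(B).
\]
\item $\FB(A)=\big(i,\ o,\ \fb^{|w|}(A(wi,wo))\big)$, where $w=\V(A,A)$,
$i=\In(A)\ominus w$ and $o=\Out(A)\ominus w$.
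\end{itemize}
\end{definition}

Two io-diagrams are \emph{disjoint} if they have no input in common and no
output in common. An output of one may be an input of the other. A list of
pairwise disjoint io-diagrams is called \emph{io-distinct}. For a nonempty list
$\mathcal{A}=(A_1,\ldots,A_n)$ we put $\Pi\mathcal{A}=A_1\Par\cdots\Par A_n$.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textbf{Algorithm 1}~\cite{PDT}. The input is a nonempty io-distinct list
$\mathcal{A}$.\\[1ex]
While $|\mathcal{A}|>1$, permute $\mathcal{A}$ arbitrarily into
$(B_1,\ldots,B_k)\,\mathcal{C}$ with $k\ge2$, and do one of:\\[.5ex]
\mbox{}\qquad(a) $\mathcal{A}:=(\FB(B_1\Par\cdots\Par B_k))\;\mathcal{C}$;\\[.5ex]
\mbox{}\qquad(b) if $k=2$, \
$\mathcal{A}:=(\FB(\FB(B_1)\Ser\FB(B_2)))\;\mathcal{C}$.\\[1ex]
When $\mathcal{A}=(A')$, return $\FB(A')$.
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:par}
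If $A$ and $B$ are disjoint, then $A\Par B$ is an io-diagram, and for all views
of $A$ and $B$,
\[
(A\Par B)(xx',yy')=A(x,y)\pp B(x',y').
\]
On pairwise disjoint io-diagrams, $\Par$ is associative, respects $\sim$, and is
commutative up to $\sim$.
\end{lemma}
\begin{proof}
By disjointness and Lemma~\ref{lem:shuffle},
$A\Par B=(\In(A)\In(B),\ \Out(A)\Out(B),\ \dg(A)\pp\dg(B))$. This gives
associativity. The last equation of Lemma~\ref{lem:shuffle} gives the formula,
which shows that $\sim$ is respected. Finally, by \eqref{eq:view} and (A12),
\[
(B\Par A)(xx',yy')=\sw(x,x')\comp B(x',y')\pp A(x,y)\comp\sw(y',y)
=A(x,y)\pp B(x',y').\qedhere
\]
\end{proof}

\subsection{Closing Wires}

\begin{definition}
A \emph{wire} of $A$ is a variable $u$ that is both an input and an output of
$A$. \emph{Closing} it gives
\[
A/u=\big(i,\ o,\ \fb(A(ui,uo))\big),\qquad
\mbox{where } i=\In(A)\ominus u \mbox{ and } o=\Out(A)\ominus u.
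\]
For a distinct list $w$ of wires, $A/w$ is defined by $A/\epsilon=A$ and
$A/wu=(A/w)/u$.
\end{definition}

\begin{lemma}\label{lem:close}
Let $w$ be a distinct list of wires of $A$.
\begin{enumerate}
\item $(A/w)(x,y)=\fb^{|w|}(A(wx,wy))$. Hence $\FB(A)=A/\V(A,A)$, and $A\sim B$
implies $A/w\sim B/w$.
\item If $w'$ is a permutation of $w$, then $A/w\sim A/w'$.
\item If $A$ and $B$ are disjoint, then $(A\Par B)/w\sim(A/w)\Par B$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For a single wire, (A15) and \eqref{eq:view} give
\[
(A/u)(x,y)=\fb\big(\id(u)\pp[x\leadsto i]\comp A(ui,uo)\comp
\id(u)\pp[o\leadsto y]\big)=\fb(A(ux,uy)).
\]
The formula follows by induction on $w$. Taking $x=\In(A)\ominus w$ and
$y=\Out(A)\ominus w$ with $w=\V(A,A)$ gives the definition of $\FB(A)$.

2. By part~1, \eqref{eq:view} and (A16),
\[
(A/vu)(x,y)=\fb^2\big(\sw(v,u)\pp\id(x)\comp A(uvx,uvy)\comp
\sw(u,v)\pp\id(y)\big)=(A/uv)(x,y).
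\]
Since closing respects $\sim$, any two neighbors in $w$ may be exchanged.

3. By part~1, Lemma~\ref{lem:par} and (A14),
\[
((A\Par B)/u)(xx',yy')=\fb\big(A(ux,uy)\pp B(x',y')\big)
=(A/u)(x,y)\pp B(x',y').
\]
This settles the case of one wire, and induction on $w$ does the rest.
\end{proof}

The remaining feedback axiom, (A13), accounts for serial composition.

\begin{lemma}\label{lem:serial}
If $A$ and $B$ are disjoint, then $A\Ser B$ is an io-diagram and
$A\Ser B\sim(A\Par B)/\V(A,B)$.
\end{lemma}
\begin{proof}
Let $p=\In(A)$ and $q=\Out(B)$. We prove by induction on $w$ that, whenever $yw$
is a permutation of $\Out(A)$ and $wx$ is a permutation of $\In(B)$,
\begin{equation}\label{eq:serial}
((A\Par B)/w)(px,yq)=A(p,yw)\pp\id(x)\comp\id(y)\pp B(wx,q).
\end{equation}
For $w=\epsilon$ this is Lemma~\ref{lem:par}. For the step from $w$ to $wu$, let
$ywu$ and $wux$ be permutations of $\Out(A)$ and $\In(B)$. Put $r=yw$,
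$F=A(p,ur)$ and $G=\id(y)\pp B(wux,q)$. Then
\[
\begin{array}{cl}
 & ((A\Par B)/wu)(px,yq)\\[.5ex]
=& \hint{Lemma~\ref{lem:close}.1 for the wire $u$, and \eqref{eq:view}}\\[.5ex]
 & \fb\big(\sw(u,p)\pp\id(x)\comp((A\Par B)/w)(pux,uyq)\big)\\[.5ex]
=& \hint{induction hypothesis, with $ux$ and $uy$ for $x$ and $y$}\\[.5ex]
 & \fb\big(\sw(u,p)\pp\id(x)\comp F\pp\id(ux)\comp\id(u)\pp G\big)\\[.5ex]
=& \hint{Lemma~\ref{lem:basic}.2}\\[.5ex]
 & \fb\big(\id(u)\pp F\pp\id(x)\comp\sw(u,ur)\pp\id(x)\comp\id(u)\pp G\big)\\[.5ex]
=& \hint{(A9), then (A15)}\\[.5ex]
 & F\pp\id(x)\comp\fb\big(\sw(u,u)\pp\id(rx)\big)\comp\sw(u,r)\pp\id(x)\comp G\\[.5ex]
=& \hint{the middle factor is an identity, by (A14) and (A13)}\\[.5ex]
 & (F\comp\sw(u,r))\pp\id(x)\comp G\\[.5ex]
=& \hint{\eqref{eq:view}}\\[.5ex]
 & A(p,ywu)\pp\id(x)\comp\id(y)\pp B(wux,q).
\end{array}
\]

Now take $w=\V(A,B)$, and $x,y$ as in the definition of $A\Ser B$. By
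disjointness, the inputs and outputs of $A\Ser B$ are the distinct lists $px$
and $yq$. The list $\Out(A)\,x$ is distinct too, since $x$ contains no output of
$A$. By Lemma~\ref{lem:shuffle}, three of the four general switches in the
definition are identities, and the remaining one is
\[
[\Out(A)\,x\leadsto y\,\In(B)]
=[\Out(A)\leadsto yw]\pp\id(x)\comp\id(y)\pp[wx\leadsto\In(B)].
\]
So $\dg(A\Ser B)$ is the right side of \eqref{eq:serial}.
\end{proof}

\subsection{Determinacy of the Algorithm}

\begin{definition}
We call $B$ a \emph{partial closure} of $A$, written $A\succeq B$, if
$B\sim A/w$ for some distinct list $w$ of wires of $A$.
\end{definition}

Clearly $\succeq$ contains $\sim$, and a partial closure of $A$ has no inputs or
outputs beyond those of $A$. Partial closures of disjoint io-diagrams are
therefore disjoint.

\begin{lemma}\label{lem:closure}
The relation $\succeq$ is transitive, and:
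\begin{enumerate}
\item $A\succeq\FB(A)$, and $A\Par B\succeq A\Ser B$ for disjoint $A,B$.
\item If $A,B$ are disjoint, $A\succeq A'$ and $B\succeq B'$, then
$A\Par B\succeq A'\Par B'$.
\item If $A\succeq B$, then $\FB(A)\sim\FB(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $B\sim A/w$, then $B/w'\sim A/ww'$ by Lemma~\ref{lem:close}.1, which gives
transitivity. For $w'=\V(B,B)$ the list $ww'$ is a permutation of $\V(A,A)$, so
Lemma~\ref{lem:close}.2 gives part~3. Part~1 restates Lemmas~\ref{lem:close}.1
and~\ref{lem:serial}. For part~2, apply Lemma~\ref{lem:close}.3 to each argument
in turn, using Lemma~\ref{lem:par} to exchange them.
\end{proof}

We arrive at the determinacy theorem, Theorem~3 of~\cite{PDT}.

\begin{theorem}\label{thm:main}
On a nonempty io-distinct list $\mathcal{A}_0=(A_1,\ldots,A_n)$, every run of
Algorithm~1 terminates, and its result $A$ satisfies
\[
A\sim\FB(A_1\Par\cdots\Par A_n).
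\]
\end{theorem}
\begin{proof}
Each iteration shortens the list and leaves it nonempty, so every run
terminates. We use the invariant
\[
\mathcal{A}\mbox{ is io-distinct}\qquad\mbox{and}\qquad
\Pi\mathcal{A}_0\succeq\Pi\mathcal{A},
\]
which holds at the start. An iteration replaces $B_1,\ldots,B_k$ by a single
io-diagram $E$, and we claim that $B_1\Par\cdots\Par B_k\succeq E$. In case~(a)
this is Lemma~\ref{lem:closure}.1. In case~(b), parts~1 and~2 of that lemma give
\begin{equation}\label{eq:chain}
B_1\Par B_2\ \succeq\ \FB(B_1)\Par\FB(B_2)\ \succeq\ \FB(B_1)\Ser\FB(B_2)
\ \succeq\ E.
\end{equation}
It follows that $E$ is disjoint from the elements of $\mathcal{C}$. By
Lemmas~\ref{lem:par} and~\ref{lem:closure}.2,
\[
\Pi\mathcal{A}\ \sim\ (B_1\Par\cdots\Par B_k)\Par\Pi\mathcal{C}
\ \succeq\ E\Par\Pi\mathcal{C},
\]
where the factor $\Pi\mathcal{C}$ is omitted if $\mathcal{C}$ is empty. So the
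invariant is preserved. On exit it gives $\Pi\mathcal{A}_0\succeq A'$, and
Lemma~\ref{lem:closure}.3 gives $\FB(A')\sim\FB(\Pi\mathcal{A}_0)$.
\end{proof}

\section{Proving Equivalence of Translation Strategies}

The \emph{feedback-parallel} strategy of~\cite{DPT} applies step~(a) to the
whole list. The \emph{incremental} strategy sorts the list and then always
applies step~(b) to its first two elements. Both are runs of Algorithm~1, so
their equivalence is a case of the next statement.

\begin{corollary}
Any two runs of Algorithm~1 on the same list have io-equivalent results. This
remains true if, for one of the runs, the list is permuted and its elements are
replaced by io-equivalent ones.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:par} the two lists have io-equivalent parallel compositions.
Apply Lemma~\ref{lem:closure}.3 and Theorem~\ref{thm:main}.
\end{proof}

The second sentence of the corollary covers hierarchy: the choices made in
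translating a subdiagram do not affect the level above it. We also recover
Theorem~2 of~\cite{PDT}, with equality and not only equivalence.

\begin{corollary}
We have $\FB(\FB(A))=\FB(A)$, and identity~\eqref{eq:key} holds for all disjoint
$A$ and $B$.
\end{corollary}
\begin{proof}
The first equation holds because $\FB(A)$ has no wires. The two sides
of~\eqref{eq:key} are io-equivalent by~\eqref{eq:chain} and
Lemma~\ref{lem:closure}.3. Their input lists have the same elements and are
subsequences of the distinct list $\In(A)\In(B)$, so they coincide. The same
argument applies to the outputs and $\Out(A)\Out(B)$. Io-equivalent io-diagrams
with the same lists are equal.
\end{proof}

\section{Conclusions and Future Work}

We proved determinacy of the HBD translation algorithm directly from the axioms.
Once general switches are known to be permutations, each feedback axiom has a
clear role. By (A15), closing a wire is independent of the order of the ports.
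By (A16), closings commute with each other, and by (A14) they commute with
parallel composition. By (A13), closing the wires from one block to another is
serial composition. The argument applies unchanged to any further step that
replaces some blocks by a partial closure of their parallel composition, for
instance one that leaves some wires open until later.

We have not treated the \emph{feedbackless} translation, a separate algorithm to
which~\cite{PDT} devotes separate theorems under additional hypotheses. It
duplicates blocks, so it would require laws for io-diagrams with shared inputs.
Our proof has not been checked by machine, and formalizing it is a natural next
step.

\end{document}
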